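\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{\hspace{\parindent}\bf Theorem}[section]
\newtheorem{Lemma}{\hspace{\parindent}\bf Lemma}[section]
\newtheorem{Corollary}{\hspace{\parindent}\bf Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{Travelling wave behaviour in the Porous Medium Equation with reaction: a proof by comparison alone}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional porous medium equation with a monostable, bistable or combustion reaction. A theorem of G\'arriz states that spreading solutions with bounded and compactly supported initial data converge, together with their free boundaries, to translates of the finite travelling wave. We give a short proof of this theorem which uses only the comparison principle and one explicit family of barriers built from the wave. It needs no compactness argument, eternal solutions, strong maximum principle, intersection numbers or estimates for the derivatives of the solution. The same proof covers data that vanish only on one side.
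\end{abstract}

\noindent{\makebox[1in]\hrulefill}\newline
2010 \textit{Mathematics Subject Classification.} 35K57, 35B40, 35K65, 35C07.\newline
\textit{Keywords and phrases.} Porous medium equation, reaction-diffusion, travelling waves, free boundary, comparison principle.

\section{Introduction and main results}

This paper deals with the behaviour for large times of the solutions of
\begin{equation}\label{eq:main}
u_t=(u^m)_{xx}+h(u)\quad\text{in }\R\times\R_+,\qquad u(\cdot,0)=u_0\ge0,\quad u_0\in L^\infty(\R),
\end{equation}
with $m>1$. We assume that $h\in C^1([0,\infty))$ and that there is $a\in[0,1)$ for which
\begin{equation}\label{eq:h}
h(0)=0,\qquad h\le0\text{ in }[0,a],\qquad h>0\text{ in }(a,1),\qquad h<0\text{ in }(1,\infty),
\end{equation}
and also that
\begin{equation}\label{eq:h2}
h'(1)<0,\qquad \int_0^1h(v)v^{m-1}\,dv>0.
\end{equation}
These are the hypotheses of~\cite{Garriz}. They allow monostable reactions, $a=0$, as well as bistable and combustion ones, $a>0$. Such equations describe, for instance, populations whose dispersal grows with crowding~\cite{Gurtin-MacCamy}.

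Solutions, subsolutions and supersolutions are understood in the usual weak sense. Problem~\eqref{eq:main} has a unique bounded solution, which is continuous for $t>0$. The \emph{comparison principle} holds: if $I$ is $\R$ or a bounded interval, a bounded nonnegative subsolution in $I\times(0,T)$ stays below a bounded nonnegative supersolution, provided they are so ordered at $t=0$ and on $\partial I\times(0,T)$. See~\cite{ACP,dePablo-Vazquez,Sacks}.

Under \eqref{eq:h}--\eqref{eq:h2} the equation has a \emph{finite travelling wave} $V(x-ct)$, with speed $c=c^*>0$; see~\cite{Gilding-Kersner}. Its profile is continuous, vanishes in $[0,\infty)$, and satisfies $V^m\in C^1(\R)$, $V\in C^2(-\infty,0)$ and
\begin{equation}\label{eq:V}
\begin{gathered}
(V^m)''+cV'+h(V)=0,\qquad 0<V<1,\qquad V'<0\qquad\text{in }(-\infty,0),\\
V(-\infty)=1,\qquad (V^m)'(-\infty)=0,\qquad \lim_{y\to0^-}mV^{m-2}(y)V'(y)=-c.
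\end{gathered}
\end{equation}
Apart from a standard fact about saddle points of ODEs, nothing else will be taken from the literature.

A solution \emph{spreads} if it tends to 1 uniformly in compact sets as $t\to\infty$. Its free boundaries are
$$
\zeta_+(t)=\sup\{x:u(x,t)>0\},\qquad \zeta_-(t)=\inf\{x:u(x,t)>0\}.
$$
Our goal is the main result of G\'arriz~\cite[Theorem 1.5]{Garriz}, which we state with uniform convergence on the whole half-lines.

\begin{Theorem}\label{thm:main}
Let $u_0$ be bounded and compactly supported, and assume that $u$ spreads. Then there are $\xi_\pm\in\R$ such that
\begin{align}
&\lim_{t\to\infty}\sup_{x\ge0}|u(x,t)-V(x-ct-\xi_+)|=0, &&\lim_{t\to\infty}(\zeta_+(t)-ct)=\xi_+,\label{eq:right}\\
&\lim_{t\to\infty}\sup_{x\le0}|u(x,t)-V(\xi_--x-ct)|=0, &&\lim_{t\to\infty}(\zeta_-(t)+ct)=\xi_-.\label{eq:left}
\end{align}
\end{Theorem}

The argument also gives the following result, which contains~\cite[Theorem 1.4]{Garriz}.

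\begin{Corollary}\label{cor}
Let $u_0$ be bounded, vanish for large $x$, and satisfy $\liminf_{x\to-\infty}u_0(x)>a$. Then \eqref{eq:right} holds for some $\xi_+\in\R$, with the supremum taken over all $x\in\R$.
\end{Corollary}

Data of this last kind were treated by Bir\'o~\cite{Biro} for reactions of KPP type. Du, Quir\'os and Zhou~\cite{DQZ} found and filled a gap in his proof, and settled the logistic case for compactly supported radial data in any dimension. Their method is the one followed in~\cite{Garriz}; see~\cite{DGQ} for doubly nonlinear diffusion. One proves that $u$ approaches 1 exponentially in the centre, traps it between two waves, bounds the flux, and passes to a limit that is an eternal solution. One then classifies eternal solutions, and shows by separate nondegeneracy arguments that the free boundary does not run ahead of the limit profile. Li and Lou~\cite{Li-Lou} and Lou and Lu~\cite{Lou-Lu} have reached multistable and periodic equations, using the intersection number theory of Lou and Zhou~\cite{Lou-Zhou}. Xu, Ji, Mei and Yin~\cite{XJMY1,XJMY2,XJMY3} study the global stability of finite waves for Burgers--Fisher--KPP, combustion and Nagumo equations. For $m=1$ the model results are those of Fife and McLeod~\cite{Fife-McLeod}.

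We define $\xi_+$ from the start, as the infimum of the shifts for which the wave eventually lies above $u$, up to a factor that tends to 1. The upper bounds for $u$ and for $\zeta_+$ are then automatic. If $u$ were noticeably below the limit wave somewhere at a late time, an explicit supersolution would give a shift smaller than $\xi_+$. This proves the lower bound for $u$, and the one for $\zeta_+$ follows because $V>0$ in $(-\infty,0)$. In this way the nondegeneracy of the free boundary never has to be studied.

Several of the ingredients are known. Trading an error in height for a shift is the idea of~\cite{Fife-McLeod}, and the multiplicative form that we use is that of~\cite{Biro,Garriz}. Improving a barrier thanks to an interior gap underlies Chen's squeezing technique~\cite{Chen}, and optimal shifts appear in~\cite{DQZ,Garriz} at the level of eternal solutions. Carrying an interior gain to a free boundary by a displacement that varies from point to point goes back to Caffarelli~\cite{Caffarelli}; see~\cite{Caffarelli-Wolanski} for the porous medium equation. Our displacement is a polynomial bump of the kind used to propagate positivity in uniformly parabolic equations~\cite{Krylov-Safonov}. The contribution of this paper is to put such a bump in the argument of $V$. It then crosses the free boundary, and one computation replaces the compactness, classification and nondegeneracy steps.

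Section~\ref{sec:barriers} builds the barriers. In Section~\ref{sec:shift} we show that $\xi_+$ is finite, in Section~\ref{sec:improve} we prove the key lemma, and in Section~\ref{sec:conv} we conclude.

\section{Building barriers from the wave}\label{sec:barriers}

All our barriers are obtained by changing the height and the phase of the wave. We begin with the coefficients that appear in the computation. For $y<0$ let
$$
G=-\frac{V'}{V}>0,\qquad D=mV^{m-1},\qquad E=-\frac{(V^m)''}{V'}=c-\frac{h(V)}{V}\,\frac1G.
$$
Since $h(v)/v$ is bounded in $(0,1]$, \eqref{eq:V} gives
\begin{equation}\label{eq:limits}
G(0^-)=+\infty,\qquad E(0^-)=c,\qquad G(-\infty)=0.
\end{equation}
The function $F=V^m$ solves $F''+\frac cmF^{\frac1m-1}F'+h(F^{\frac1m})=0$. As $h(1)=0>h'(1)$, the point $(F,F')=(1,0)$ is a hyperbolic saddle. Hence $1-F$, $F'$ and, by the equation, $F''$ decay exponentially at $-\infty$. Since $GD=-F'/V$ and $GE=F''/V$, there are $C_0,\gamma>0$ such that
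\begin{equation}\label{eq:tail}
G\,(D+|E|)\le C_0e^{\gamma y}\quad\text{for }y\le-1.
\end{equation}

Fix $\theta\in(a,1)$ and $M\ge1$ with $e^M>\|u_0\|_\infty$, and let $J=[\log\theta,M]$. For constants $\beta$ and $K$, to be chosen in the next lemma, we write
$$
V_\lambda(\xi)=e^\lambda V(\xi+K\lambda).
$$
Given $\lambda_0\in J$, $s\in\R$ and a $C^2$ function $\phi(x,t)$, we consider
\begin{equation}\label{eq:w}
w(x,t)=V_{\lambda(t)}\big(x-ct-s+\phi(x,t)\big),\qquad\lambda(t)=\lambda_0e^{-\beta t},\qquad t\ge0.
\end{equation}
Thus $w=e^\lambda V(y)$, where $y=x-ct-s+\phi+K\lambda$. Below, $V$, $G$, $D$ and $E$ are evaluated at this $y$, and we set
$$
\mu=e^{(m-1)\lambda},\qquad \mathcal Lw=w_t-(w^m)_{xx}-h(w).
$$

\begin{Lemma}\label{lem:identity}
There are $\beta\in(0,\gamma c]$ and $K\ge1$ such that every function \eqref{eq:w} satisfies, in the set $\{y<0\}$,
\begin{equation}\label{eq:identity}
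\frac{\mathcal Lw}{w}=\lambda Q-G\,\mathcal N\phi,\qquad
\mathcal N\phi:=\phi_t+\mu E(2+\phi_x)\phi_x-\mu D\phi_{xx},
\end{equation}
for some function $Q\ge\beta$.
\end{Lemma}

\begin{proof}
Using $GE=cG-h(V)/V$ we find
\begin{align*}
\frac{w_t}{w}&=-\beta\lambda+G\,(c+K\beta\lambda-\phi_t),\\
\frac{(w^m)_{xx}}{w}&=\mu cG-\mu\frac{h(V)}V+\mu G\big(E(2+\phi_x)\phi_x-D\phi_{xx}\big).
\end{align*}
This gives \eqref{eq:identity} with
$$
Q=B(\lambda,V)-\beta+G\Big(K\beta-c\,\frac{\mu-1}{\lambda}\Big),\qquad
B(\lambda,v)=\frac1\lambda\Big(e^{(m-1)\lambda}\frac{h(v)}v-\frac{h(e^\lambda v)}{e^\lambda v}\Big),
$$
the quotients being extended by continuity to $\lambda=0$. The last bracket vanishes at $\lambda=0$, and its derivative in $\lambda$,
$$
(m-1)e^{(m-1)\lambda}\frac{h(v)}v+\frac{h(e^\lambda v)}{e^\lambda v}-h'(e^\lambda v),
$$
is continuous in $J\times[0,1]$. Therefore $B$ is continuous there too. Moreover, $B(0,1)=-h'(1)>0$, and $B(\lambda,1)=-h(e^\lambda)/(\lambda e^\lambda)>0$ for the other $\lambda\in J$, by \eqref{eq:h}.

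We can thus choose $\beta\in(0,\gamma c]$ and $L_0>0$ such that $B(\lambda,V(y))\ge2\beta$ for $\lambda\in J$ and $y\le-L_0$. In $[-L_0,0)$ the function $G$ has a positive lower bound, by \eqref{eq:limits}. Since $B$ and $(\mu-1)/\lambda$ are bounded, a large $K$ gives $Q\ge\beta$ in both regions.
\end{proof}

\textbf{Remark:} In all our applications $y_x\ne0$ on $\{y=0\}$. As $V$ and $(V^m)'$ are locally absolutely continuous in $\R$, the distribution $\mathcal Lw$ is then a locally integrable function, which vanishes where $y\geq0$. So the sign of \eqref{eq:identity} decides whether $w$ is a weak sub- or supersolution. In particular, for $\phi=0$ it is a supersolution if $\lambda_0\ge0$ and a subsolution if $\lambda_0\le0$.

\section{A bound for the shift}\label{sec:shift}

In this section and the next one we assume only that $u$ spreads and that $u_0$ is bounded and vanishes in $[x_0,\infty)$ for some $x_0>0$.

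Let $S$ be the set of those $s\in\R$ for which there are $T\ge0$ and $\lambda_0\in[0,M]$ with
\begin{equation}\label{eq:S}
u(x,T)\le V_{\lambda_0}(x-cT-s)\quad\text{in }\R.
\end{equation}
If \eqref{eq:S} holds, comparison with \eqref{eq:w} for $\phi=0$ gives, for all $t\ge T$,
\begin{equation}\label{eq:upper}
u(x,t)\le V_{\lambda(t-T)}(x-ct-s)\le e^{\lambda(t-T)}V(x-ct-s),\qquad \zeta_+(t)\le ct+s.
\end{equation}

\begin{Lemma}\label{lem:S}
The set $S$ is nonempty and bounded from below.
\end{Lemma}

\begin{proof}
Since $e^M>\|u_0\|_\infty$, \eqref{eq:S} holds with $T=0$ and $\lambda_0=M$ if $s$ is large.

For the lower bound we use a subsolution with two fronts. Let $\rho\in C^2(\R)$ satisfy $\rho(x)=|x|$ for $|x|\ge1$ and $0\le\rho\le1$ in $[-1,1]$. In \eqref{eq:w} take $\lambda_0=\log\theta<0$, $\phi=\rho(x)-x$ and $s\ge2$. Then
$$
\mathcal N\phi=\mu E\big((\rho')^2-1\big)-\mu D\rho'',
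$$
which vanishes for $|x|\ge1$. For $|x|\le1$ we have $y\le1-ct-s\le-1$. By \eqref{eq:tail} and $\beta\le\gamma c$,
$$
|G\,\mathcal N\phi|\le Ce^{-\gamma s}e^{-\gamma ct}\le\beta|\lambda(t)|
$$
if $s$ is large enough. For such an $s$, \eqref{eq:identity} shows that $w$ is a subsolution.

Now $w(\cdot,0)$ has compact support and does not exceed $\theta<1$. As $u$ spreads, $u(\cdot,T_0)\ge w(\cdot,0)$ for some $T_0$. By comparison,
$$
u(ct+1,T_0+t)\ge w(ct+1,t)>0\quad\text{for all }t\ge0.
$$
Hence $\zeta_+(t)\ge c(t-T_0)$ for $t\ge T_0$, and \eqref{eq:upper} yields $\inf S\ge-cT_0$.
\end{proof}

We also need the following well-known consequence of Alexandrov's reflection.

\begin{Lemma}\label{lem:monotone}
For every $t>0$, $u(\cdot,t)$ is nonincreasing in $[x_0,\infty)$.
\end{Lemma}

\begin{proof}
Let $x_0\le x_1<x_2$, $p=(x_1+x_2)/2$ and $t_1>0$. By \eqref{eq:upper} with $T=0$, there is $q>x_2$ such that $u(q,t)=0$ for $t\le t_1$. In $(p,q)\times(0,t_1)$ the solutions $u(x,t)$ and $u(2p-x,t)$ agree at $x=p$, and the first one vanishes at $x=q$ and at $t=0$. Comparison gives $u(x_2,t_1)\le u(x_1,t_1)$.
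\end{proof}

\section{Improving the shift}\label{sec:improve}

We now show that a gap between $u$ and its upper barrier lets us move the barrier backwards by a definite amount. The reason can be read in the operator $\mathcal N$. Behind the front $D>0$, so a perturbation of the phase diffuses. At the front $D$ vanishes, but there the perturbation is transported with speed close to $2E(0^-)=2c$, while the front only moves with speed $c$. Hence it overtakes the front.

By \eqref{eq:limits} we can fix $r_0\in(0,1/2]$ such that $E\ge6c/7$ in $(-r_0,0)$.

\begin{Lemma}\label{lem:key}
For each $r\in(0,r_0]$ and $\xi_0\le-3r$ there is $\sigma=\sigma(r,\xi_0)>0$ with the following property. If \eqref{eq:S} holds for some $s\in\R$, $T\ge0$ and $\lambda_0\in[0,r/K]$, and in addition
\begin{equation}\label{eq:gap}
u(x,T)\le V(\xi_0+3r)\quad\text{for }|x-cT-s-\xi_0|\le r,
\end{equation}
then $s-\sigma\in S$.
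\end{Lemma}

\begin{proof}
After a translation in space and time we may take $T=0$ and $s=0$. None of the constants below depends on $u(\cdot,T)$ or on $\lambda_0$. Choose $L>1$ such that $G\le1/(2K)$ in $(-\infty,1-L]$. Set $\ell(t)=r+ct/4$, and choose $\tau>0$ with $\ell(\tau)>L+r+|\xi_0|$.

\medskip
\noindent\emph{Step 1. A supersolution.} For $0\le t\le\tau$ define $w$ by \eqref{eq:w} with
$$
\phi=\varepsilon e^{-\Lambda t}P^3,\qquad P=\big(\ell(t)^2-z^2\big)_+,\qquad z=x-ct-\xi_0.
$$
We fix $\varepsilon>0$ so small that $\phi\le r$ and $|\phi_x|\le1/4$ for every $\Lambda\ge0$. Since $0\le K\lambda\le r$,
\begin{equation}\label{eq:yz}
z+\xi_0\le y\le z+\xi_0+2r\le z-r.
\end{equation}
We claim that $\mathcal N\phi\le0$ in $\{y<0\}$ if $\Lambda$ is large. Where $P=0$ we have $\mathcal N\phi=0$. Where $P>0$,
\begin{equation}\label{eq:bump}
\frac{\mathcal N\phi}{\varepsilon e^{-\Lambda t}P}=-\Lambda P^2+6\Big(\frac{c\ell}4-bz\Big)P-6\mu D\,(4z^2-P),
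\end{equation}
with $b=\mu E(2+\phi_x)-c$. There $|z|\le\ell(\tau)$, so $y\ge\xi_0-\ell(\tau)$ and $E$ is bounded. Also $1\le\mu\le e^{m-1}$. Hence $6|c\ell/4-bz|$ and $6\mu D|4z^2-P|$ are bounded by a constant $C$ independent of $\Lambda$. Note that $4z^2-P=5z^2-\ell^2\ge r^2/4$ when $|z|\ge\ell/2$. We distinguish three cases.
\begin{itemize}
\item If $|z|\le\ell/2$, then $P\ge3r^2/4$, and \eqref{eq:bump} is at most $-\Lambda P^2+CP+C$. This is negative for large $\Lambda$.
\item If $|z|>\ell/2$ and $y\le-r$, then $D(y)\ge D(-r)>0$, and \eqref{eq:bump} is at most
$$
-\Lambda P^2+CP-\tfrac32r^2D(-r)\le\frac{C^2}{4\Lambda}-\tfrac32r^2D(-r).
$$
This is negative for large $\Lambda$.
\item If $|z|>\ell/2$ and $y>-r$, then $z>0$ by \eqref{eq:yz}, so $z>\ell/2$. Moreover, $b\ge\frac{6c}7\cdot\frac74-c=\frac c2$. Thus none of the three terms in \eqref{eq:bump} is positive.
\end{itemize}
The claim is proved, and we fix such a $\Lambda$. By Lemma~\ref{lem:identity}, $w$ is a supersolution for $0\le t\le\tau$.

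\medskip
\noindent\emph{Step 2. Comparison.} If $|x-\xi_0|\ge r$, then $w(x,0)=V_{\lambda_0}(x)\ge u(x,0)$ by \eqref{eq:S}. If $|x-\xi_0|\le r$, then $y\le\xi_0+3r$ at $t=0$ by \eqref{eq:yz}, so $w(x,0)\ge V(\xi_0+3r)\ge u(x,0)$ by \eqref{eq:gap}. Therefore
$$
u(x,\tau)\le e^{\lambda_1}V\big(\eta+\phi(x,\tau)\big),\qquad\text{where }\lambda_1=\lambda(\tau),\quad\eta=x-c\tau+K\lambda_1.
$$

\noindent\emph{Step 3. The new shift.} If $-L\le\eta\le0$, then $|z|\le L+r+|\xi_0|<\ell(\tau)$. So there is $\sigma\in(0,1/2]$, depending only on $r$ and $\xi_0$, such that $\phi(x,\tau)\ge2\sigma$ at these points. We claim that
$$
V\big(\eta+\phi(x,\tau)\big)\le e^{\sigma/K}V(\eta+2\sigma)\quad\text{for all }x\in\R.
$$
For $\eta\ge0$ the left-hand side vanishes, and for $-L\le\eta\le0$ we use that $V$ is nonincreasing. For $\eta\le-L$ we use $\phi\ge0$ and
$$
\log V(\eta)-\log V(\eta+2\sigma)=\int_\eta^{\eta+2\sigma}G\le\frac\sigma K.
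$$
Together with Step 2, this gives
$$
u(x,\tau)\le V_{\lambda_1+\sigma/K}(x-c\tau+\sigma)\quad\text{in }\R.
$$
Since $0\le\lambda_1+\sigma/K\le1\le M$, we conclude that $-\sigma\in S$.
\end{proof}

\section{Convergence to the travelling wave}\label{sec:conv}

\subsection{Initial values of compact support}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove \eqref{eq:right}, since \eqref{eq:left} is the same statement for $u(-x,t)$. By Lemma~\ref{lem:S} we may define
$$
\xi_+=\inf S\in\R,\qquad U(\xi,t)=u(ct+\xi_++\xi,t).
$$
The bounds \eqref{eq:upper} hold for values of $s$ arbitrarily close to $\xi_+$, and $V$ is uniformly continuous. Hence
\begin{equation}\label{eq:above}
\limsup_{t\to\infty}\,\sup_{\xi\in\R}\big(U(\xi,t)-V(\xi)\big)\le0,\qquad\limsup_{t\to\infty}\,(\zeta_+(t)-ct)\le\xi_+.
\end{equation}

For the opposite bounds, fix $\xi<0$ and $r\in(0,r_0]$ with $\xi+4r<0$. Let $\xi_0=\xi+r$, take $\sigma=\sigma(r,\xi_0)$ from Lemma~\ref{lem:key}, and pick $s\in S$ with $s<\xi_++\sigma$. By \eqref{eq:upper}, for every large $T$ inequality \eqref{eq:S} holds with some $\lambda_0\in[0,r/K]$. Since $s-\sigma\notin S$, condition \eqref{eq:gap} must fail. So $u(x,T)>V(\xi+4r)$ at some point
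$$
x\ge cT+s+\xi\ge cT+\xi_++\xi.
$$
By Lemma~\ref{lem:monotone}, $U(\xi,T)>V(\xi+4r)$ for all large $T$. Letting $r\to0$ we obtain
\begin{equation}\label{eq:below}
\liminf_{t\to\infty}U(\xi,t)\ge V(\xi)>0\quad\text{for every }\xi<0.
\end{equation}
In particular $\liminf_{t\to\infty}(\zeta_+(t)-ct)\ge\xi_+$, which proves the convergence of the free boundary.

It remains to make \eqref{eq:below} uniform. Given $n\in\mathbb N$, take $\xi_1<\dots<\xi_n=0$ with $V(\xi_j)=1-j/n$. For large $t$ we have $U(\xi_j,t)\ge V(\xi_j)-1/n$ for all $j$. Let $x\ge x_0$ and $\xi=x-ct-\xi_+$. If $\xi\le0$ and $j$ is the first index with $\xi\le\xi_j$, Lemma~\ref{lem:monotone} gives
$$
U(\xi,t)\ge U(\xi_j,t)\ge V(\xi)-2/n.
$$
If $\xi>0$, then $U(\xi,t)\ge0=V(\xi)$. Finally, for $x\in[0,x_0]$ both $u(x,t)$ and $V(x-ct-\xi_+)$ tend uniformly to 1. Together with \eqref{eq:above}, this proves \eqref{eq:right}.
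\end{proof}

\subsection{Initial values that vanish on one side}

\begin{proof}[Proof of Corollary~\ref{cor}]
Choose $\theta\in(a,1)$ smaller than $\liminf_{x\to-\infty}u_0(x)$, and let $\lambda_0=\log\theta$. Then $u_0(x)\ge V_{\lambda_0}(x-s)$ if $-s$ is large, and comparison gives $u(x,t)\ge V_{\lambda(t)}(x-ct-s)$. The upper bound \eqref{eq:upper} is also available, since it did not use spreading. These two bounds show that $u\to1$ uniformly in every half-line $(-\infty,X]$. In particular $u$ spreads. Our proof of \eqref{eq:right} used only the assumptions of Section~\ref{sec:shift}, so it applies. For $x\le0$, both $u(x,t)$ and $V(x-ct-\xi_+)$ tend uniformly to 1.
\end{proof}

\end{document}
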